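\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\Ld}{\operatorname{Ld}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pen}{\operatorname{pen}}

\title{Limits of model selection for stationary data\\ under strong mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vapnik--Chervonenkis (VC) theory extends from independent to $\beta$-mixing observations. We prove that it does not extend to strongly ($\alpha$-)mixing ones. There is a class of VC dimension at most $4$ on which, whatever the sample size, no classification rule beats a coin toss in the worst case, although the labels are noiseless and the data form a reversible Markov chain with spectral gap arbitrarily close to $1$. Marginal density estimation fails in the same way.

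We also prove that a finite Littlestone dimension $L$ restores uniform laws of large numbers and oracle inequalities under strong mixing. For geometric rates, uniform convergence needs $2^L$ observations up to polynomial factors, and this is optimal when stationarity is not imposed.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62G07, 68Q32; secondary 62M99, 60F15.

\noindent\textit{Keywords.} Model selection, density estimation, classification, strong mixing, VC dimension, Littlestone dimension.

\section{Introduction}

A penalized estimator satisfies an oracle inequality when its penalty dominates the deviations of the empirical process on each model [Barron, Birg\'e and Massart (1999)]. For independent observations, the VC dimension of the model bounds these deviations whatever the distribution of the data [Vapnik and Chervonenkis (1971)]. This bound underlies the theory of classification [Blumer et al.\ (1989); Massart and N\'ed\'elec (2006)] and a large part of density estimation [Devroye and Lugosi (2001)].

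Dependent data are usually reached by coupling. Under $\beta$-mixing, the lemma of Berbee (1979) replaces distant blocks by independent ones, and VC theory carries over with explicit rates [Yu (1994); Meir (2000); Karandikar and Vidyasagar (2002); see Deb and Mukherjee (2024) for recent bounds]. The same method gives oracle inequalities in regression [Baraud, Comte and Viennet (2001)] and in density estimation [Comte and Merlev\`ede (2002)]. Lerasle (2011) obtained a leading constant tending to one, with data-driven penalties, for $\beta$- and $\tau$-mixing data. He proposed to extend such procedures to the learning framework of Massart and N\'ed\'elec, whose basic models are VC classes.

The strong mixing condition of Rosenblatt (1956) is the weakest of the classical ones, and it has no comparable coupling. For a single function this costs little: geometric rates give almost the same deviations as independence [Merlev\`ede, Peligrad and Rio (2009)], and so does a spectral gap [Gillman (1998)]. For classes of functions, the known rates use more than a VC dimension, for example cardinalities, covering numbers in the supremum norm, or brackets [Modha and Masry (1996); Steinwart and Christmann (2009); Rio (2017)]. The uniform bounds of Lovas and Tukora (2026) assume a uniform bound on one block. Adams and Nobel (2010) proved that empirical frequencies converge uniformly on countable VC classes for every stationary ergodic process, but their theorem has no rate. The preference for $\beta$-mixing is commonly regarded as technical [see Ammous, Dedecker and Duval (2023)]. To our knowledge, it was not known whether the VC dimension and the strong mixing rate together determine a rate of estimation.

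Our first main result is that they do not. We construct classes of VC dimension at most $4$ for which the minimax risk under geometric strong mixing does not decrease at all with the sample size. This holds in classification and in density estimation, and for every estimator, so no penalty or resampling scheme can avoid it. The starting point is that a random walk on an expander of large girth decorrelates almost at once, and yet remains for a long time on a geodesic path. These paths form a class of VC dimension $2$. We then glue many copies of the graph along paths, in such a way that the sample does not reveal which copy it comes from.

Our second main result gives a measure of complexity that survives: the dimension introduced by Littlestone (1988) for online learning. We prove a distribution-free deviation inequality for classes of finite Littlestone dimension under any strong mixing rate, and deduce an oracle inequality. The proof adapts the tournament used by Bun, Livni and Moran (2020) in private learning. The bound is exponential in the dimension, and we show that this growth is real.

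Section~\ref{S2} fixes the frameworks and the definitions. The impossibility results are stated in Section~\ref{S3} and the positive results in Section~\ref{S4}. The proofs are in Section~\ref{S5}, except for one computation, which is left to the Appendix.

\section{Preliminaries}\label{S2}

\subsection{The statistical frameworks}

Let $(X_i)_{i\in\mathbb Z}$ be random variables with a common law $P$ on a measurable space $\cX$. We observe $X_1,\dots,X_n$, with empirical measure $P_n$. For a countable class $\cC$ of measurable sets, let
\[
\Delta_n(\cC)=\sup_{C\in\cC}|P_n(C)-P(C)|.
\]

In \emph{classification}, the observations are identically distributed pairs $(X_i,Y_i)$ with $Y_i\in\{0,1\}$. The risk of a set $C$ is $R(C)=\PP(Y_1\neq\one_C(X_1))$, and $R_n(C)$ is its empirical version. A \emph{rule} $\widehat C$ is a set that depends measurably on the sample, and possibly on an independent randomization. It is not required to belong to a given class. The quantity $R(\widehat C)$ is its probability of error on a new, independent pair.

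In \emph{density estimation}, $\cX=\mathbb R$ and $P$ has a Lebesgue density $s$. The loss of an estimator $\widehat s$ is $\|\widehat s-s\|^2$, where $\|\cdot\|$ is the $L^2$-norm.

\subsection{Some measures of dependence}

For two $\sigma$-algebras $\mathcal A$ and $\mathcal B$, let
\[
\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,\,B\in\mathcal B}|\PP(A\cap B)-\PP(A)\PP(B)|,\qquad
\rho(\mathcal A,\mathcal B)=\sup_{U,V}\operatorname{Corr}(U,V),
\]
where $U\in L^2(\mathcal A)$ and $V\in L^2(\mathcal B)$. Let $\beta(\mathcal A,\mathcal B)$ be the total variation distance between the joint law on $\mathcal A\otimes\mathcal B$ and the product of its marginals. For $\gamma=\alpha,\beta$ or $\rho$, let
\[
\gamma(k)=\sup_t\gamma\bigl(\sigma(X_i,i\le t),\sigma(X_i,i\ge t+k)\bigr).
\]
In classification these coefficients refer to the sequence of pairs.

We use three standard facts, which can be found in Bradley (2007). First, $\alpha\le\rho/4$. Second, for bounded $\mathcal A$-measurable $U$ and $\mathcal B$-measurable $V$,
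\begin{equation}\label{cov}
|\Cov(U,V)|\le4\alpha(\mathcal A,\mathcal B)\|U\|_\infty\|V\|_\infty .
\end{equation}
Third, by the theorem of Cs\'aki and Fischer, if countably many $\sigma$-algebras $\mathcal A_i\vee\mathcal B_i$ are independent, then
\begin{equation}\label{CF}
\rho\Bigl(\bigvee_i\mathcal A_i,\bigvee_i\mathcal B_i\Bigr)=\sup_i\rho(\mathcal A_i,\mathcal B_i).
\end{equation}

\subsection{Two measures of complexity}

A finite set $T$ is shattered by $\cC$ if each of its subsets is a trace $T\cap C$ with $C\in\cC$. The VC dimension $\VC(\cC)$ is the largest size of a shattered set.

For a class $\cV$ and a point $x$, let $\cV_x^1$ be the members of $\cV$ that contain $x$, and let $\cV_x^0$ be the other members. The Littlestone dimension is defined by $\Ld(\varnothing)=-1$, by $\Ld(\cV)\ge0$ for $\cV\ne\varnothing$, and, for $L\ge0$, by
\[
\Ld(\cV)\ge L+1\iff \Ld(\cV_x^0)\wedge\Ld(\cV_x^1)\ge L\ \text{ for some }x .
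\]
Equivalently, $\Ld(\cV)\ge L$ when one can ask $L$ successive questions ``is $x$ in $C$?'', each depending on the previous answers, so that all $2^L$ sequences of answers occur in $\cV$. We have $\VC(\cC)\le\Ld(\cC)\le\log_2\operatorname{Card}(\cC)$.

\subsection{Main assumptions}

Let $0<\lambda<1$ and $A>0$.
\begin{description}
\item[{[GEO$(A,\lambda)$]}] \textit{For all $k\ge1$, $\alpha(k)\le A\lambda^k$.}
\item[{[MC$(\lambda)$]}] \textit{$(X_i)$ is a stationary reversible Markov chain whose transition operator has norm at most $\lambda$ on the centered functions of $L^2(P)$.}
\end{description}
Under [MC$(\lambda)$] we have $\rho(k)\le\lambda^k$, hence [GEO$(1/4,\lambda)$]. The case $\lambda=0$ would be independence. The negative results of Section~\ref{S3} hold for every $\lambda>0$.

\section{Results for Vapnik--Chervonenkis classes}\label{S3}

\subsection{Classification}

\begin{theo}\label{T1}
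There exist a countable set $\cX$ and a countable class $\cC$ of subsets of $\cX$, with $\VC(\cC)\le4$, such that, for all $n\ge1$, all $\lambda\in(0,1)$ and every rule $\widehat C$,
\[
\sup\E R(\widehat C)\ge\frac12 .
\]
The supremum is over all $C\in\cC$ and all sequences $(X_i)$ satisfying \textup{[MC$(\lambda)$]}, with labels $Y_i=\one_C(X_i)$.
\end{theo}

\noindent\textit{Comments:}
\begin{itemize}
\item The value $1/2$ is the risk of a coin toss. The model is fixed and contains the Bayes classifier, whose risk is $0$. Thus no rule satisfies an oracle inequality whose remainder tends to $0$ and depends only on the VC dimension and on the $\alpha$- or $\rho$-mixing rate, even a geometric one.
\item The situation is different under $\beta$-mixing. Let $N=\lfloor n/g\rfloor\ge2$. Apply Berbee's lemma and the bound of Blumer et al.\ (1989) to every $g$th observation. Any $\widehat C\in\cC$ that agrees with the labels then satisfies, for an absolute constant $\kappa$,
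\begin{equation}\label{beta}
\E R(\widehat C)\le\kappa\frac{\ln N}{N}+N\beta(g).
\end{equation}
\item The chains used in the proof have finitely many states, so each of them is $\beta$-mixing. However, $\beta(k)$ stays close to $1$ for $k<n$. For VC classes, the mixing time of a chain therefore cannot be replaced by the inverse of its spectral gap.
\end{itemize}

\subsection{Density estimation}

\begin{theo}\label{T2}
There exists a countable class $\mathcal B$ of Borel subsets of $\mathbb R$, each of Lebesgue measure $1$, with $\VC(\mathcal B)\le4$, such that, for all $n\ge1$, all $\lambda\in(0,1)$ and every estimator $\widehat s$,
\[
\sup\E\|\widehat s-s\|^2\ge1 .
\]
The supremum is over all sequences satisfying \textup{[MC$(\lambda)$]} whose marginal density is $s=\one_B$ for some $B\in\mathcal B$.
\end{theo}

\noindent\textit{Comments:}
\begin{itemize}
\item The value $1$ is the risk of the estimator $\widehat s=0$.
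\item This is a problem of selection among projection estimators, on the one-dimensional spaces spanned by the functions $\one_B$. The oracle has loss $0$. The least-squares criterion selects a set that contains the whole sample, and the risk of this choice is at most twice the right-hand side of (\ref{beta}). Selection in this collection is thus easy under $\beta$-mixing and impossible under strong mixing.
\end{itemize}

\subsection{Uniform deviations}

\begin{theo}\label{T3}
There exists a countable class $\cC$ of subsets of a countable set, with $\VC(\cC)\le2$, such that the following holds for all $\lambda\in(0,1)$.
\begin{enumerate}
\item[(i)] For all $n$, the supremum of $\E\Delta_n(\cC)$ over the sequences satisfying \textup{[MC$(\lambda)$]} is equal to $1$.
\item[(ii)] For every sequence $\varepsilon_n\to0$, there is a stationary process with $\rho(k)\le\lambda^k$ for all $k$, and $\E\Delta_n(\cC)\ge\varepsilon_n$ for all large $n$.
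\end{enumerate}
\end{theo}

\noindent\textit{Comments:}
\begin{itemize}
\item By (ii), the convergence proved by Adams and Nobel (2010) can be arbitrarily slow for a single geometrically $\rho$-mixing process.
\item Adams and Nobel use the orbits of a rotation, which is not mixing, to show that their countability assumption is needed. Our class also consists of pieces of trajectories. The large girth keeps its dimension bounded although the trajectories branch at every step.
\end{itemize}

\section{Results for Littlestone classes}\label{S4}

In this section the observations have a common law, but they need not be stationary.

\subsection{Uniform deviations}

\begin{theo}\label{T4}
There is an absolute constant $\kappa$ with the following property. Let $\cC$ be a countable class with $\Ld(\cC)\le L$, where $L\ge1$. Let $g\ge1$ be an integer such that $N=\lfloor n/g\rfloor\ge2$. Then, for all $x>0$,
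\begin{equation}\label{main}
\E\Biggl(\Delta_n(\cC)-\kappa\sqrt{\frac{2^L(L\ln N+x)}{N}}\Biggr)_+\le e^{-x}+N^{\kappa L}\alpha(g).
\end{equation}
\end{theo}

\noindent\textit{Comments:}
\begin{itemize}
\item Let $N$ and $x$ tend to infinity slowly enough. Then (\ref{main}) shows that $\E\Delta_n(\cC)\to0$ under any strong mixing rate, at a speed depending only on this rate and on $L$.
\item Under [GEO$(A,\lambda)$], take $x=\ln n$ and $g$ a large multiple of $L\ln n$. For $n\ge2$ we get
\begin{equation}\label{geo}
\E\Delta_n(\cC)\le\kappa(A,\lambda)\,L\ln n\,\sqrt{2^L/n}.
\end{equation}
For fixed $L$, this is the rate of independent data up to a logarithm.
\item The theorem covers classes that brackets do not. The lines of the plane over a field with $q$ elements have $L=2$, while their bracketing numbers for the uniform law tend to infinity with $q$.
\item The martingale laws of large numbers of Rakhlin, Sridharan and Tewari (2015) also involve the Littlestone dimension. They compare $P_n$ with an average of conditional laws. Under strong mixing these laws may be singular with respect to $P$, so a different argument is needed here.
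\end{itemize}

\subsection{An oracle inequality}

Let $(\cC_m)_{m\in\mathcal M_n}$ be countable classes with $\Ld(\cC_m)\le L_m$ and $L_m\ge1$. Let $\widehat C_m$ minimize $R_n$ over $\cC_m$, and let
\[
\widehat m\in\arg\min_{m\in\mathcal M_n}\{R_n(\widehat C_m)+\pen(m)\},\qquad
\pen(m)=(\ln n)^3\sqrt{2^{L_m}/n}.
\]

\begin{coro}\label{C1}
Assume that the pairs $(X_i,Y_i)$ satisfy \textup{[GEO$(A,\lambda)$]} and that $\operatorname{Card}(\mathcal M_n)\le c\,n^d$ for some $c,d>0$. There is a constant $\kappa'$, depending only on $A,\lambda,c,d$, such that
\[
\E R(\widehat C_{\widehat m})\le\inf_{m\in\mathcal M_n}\Bigl\{\inf_{C\in\cC_m}R(C)+\pen(m)\Bigr\}+\frac{\kappa'}n .
\]
\end{coro}

\noindent\textit{Comments:}
\begin{itemize}
\item The procedure uses all the data and does not depend on $A$ or $\lambda$. By Theorem~\ref{T1}, no function of the VC dimension can take the place of $2^{L_m}$.
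\item In density estimation, the $L^1$-risk of the minimum distance estimator of Devroye and Lugosi (2001) is controlled by $\Delta_n$ on the Yatracos class of the model. Theorem~\ref{T4} applies when this class has finite Littlestone dimension.
\end{itemize}

\subsection{The exponential dependence on the dimension}

\begin{theo}\label{T5}
Let $L\ge2$, $n=2^{L-1}$ and $\eta>0$, and let $(a_k)_{k\ge1}$ be any positive numbers.
\begin{enumerate}
\item[(i)] There exist a finite class $\cC$ with $\Ld(\cC)\le L$ and an identically distributed sequence with $\rho(k)\le a_k$ for all $k$, such that $\Delta_n(\cC)\ge1-\eta$ almost surely.
\item[(ii)] The same holds with a stationary sequence and a class such that $\Ld(\cC)\le4L^2$.
\end{enumerate}
\end{theo}

\noindent\textit{Comments:}
\begin{itemize}
\item By (\ref{geo}), a multiple of $L^42^L$ observations suffices to ensure $\E\Delta_n(\cC)\le1/4$. By (i), $2^{L-1}$ observations do not. The factor $2^L$ in Theorem~\ref{T4} is therefore optimal up to a power of $L$. For independent data, a multiple of $L$ observations suffices.
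\item The class in (i) consists of the hyperplanes of a finite vector space.
\end{itemize}

\subsection{Discussion and perspectives}

A finite Littlestone dimension is sufficient but not necessary for uniform convergence under strong mixing, as the half-lines of $\mathbb R$ show. Theorem~\ref{T4} gives a sufficient condition that covers both situations. Suppose that for every $\varepsilon>0$ there is an $L$ such that, for every $P$, some countable class $\mathcal H$ with $\Ld(\mathcal H)\le L$ brackets $\cC$. By this we mean that each $C\in\cC$ satisfies $H^-\subset C\subset H^+$ for some $H^\pm\in\mathcal H$ with $P(H^+\setminus H^-)\le\varepsilon$. Then $\Delta_n(\cC)\le\Delta_n(\mathcal H)+\varepsilon$, and Theorem~\ref{T4} applies to $\mathcal H$. We do not know whether this condition is necessary.

Two quantitative questions remain. For stationary, geometrically mixing sequences, we only locate the required sample size between $2^{c\sqrt L}$ and a multiple of $L^42^L$. Under polynomial mixing, (\ref{main}) gives a polynomial rate whose exponent decreases with $L$, and we do not claim that it is optimal.

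Finally, our results do not decide whether resampling penalties are optimal in the learning framework under $\beta$-mixing. They show that such a theory cannot hold for all VC models under strong mixing alone.

\section{Proofs}\label{S5}

\subsection{Notation}

We use the following theorem of Lubotzky, Phillips and Sarnak (1988). For every prime $p\equiv1\pmod4$, there are connected $(p+1)$-regular graphs of arbitrarily large girth whose adjacency matrix has, apart from the simple eigenvalue $p+1$, all its eigenvalues in $[-2\sqrt p,2\sqrt p]$.

For each $j\ge4$, fix such a graph $G_j$, with vertex set $V_j$, satisfying
\[
p+1\ge j^2,\qquad \operatorname{girth}(G_j)>2j,\qquad |V_j|\ge j^2(p+1)^{j+1}.
\]
We take the sets $V_j$ disjoint. The stationary simple random walk $(W_i)$ on $G_j$ has uniform marginal law and satisfies [MC$(2/j)$].

Let $\Pi_j$ be the family of the vertex sets of the simple paths with $j$ vertices in $G_j$. Two vertices of the same $\pi\in\Pi_j$ are at distance less than $j$. Let $F(\pi)$ be the set of vertices at distance larger than $j$ from $\pi$. We drop the index $j$ when it is fixed.

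\begin{fact}\label{F1}
\textup{(a)} Three distinct vertices of a member of $\Pi$ can be named $a,b,c$ so that every member of $\Pi$ containing $a$ and $c$ contains $b$.

\textup{(b)} With probability at least $1-1/j$, the set $\{W_1,\dots,W_j\}$ belongs to $\Pi$.

\textup{(c)} For all $\pi\in\Pi$, $|F(\pi)|\ge(1-1/j)|V|$.
\end{fact}

\begin{proof}
(a) Let $b$ be the middle vertex on the given path. Two different paths from $a$ to $c$, each with fewer than $j$ edges, would create a cycle of length less than $2j$.

(b) The walk backtracks before time $j$ with probability at most $j/(p+1)\le1/j$. If it does not backtrack, it is a simple path, by the bound on the girth.

(c) At most $j(p+1)^{j+1}\le|V|/j$ vertices are within distance $j$ of $\pi$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\paragraph{The classes.} Fix $j$. Let $\mathcal E$ be the set of pairs $e=(\pi_e,z_e)$ with $\pi_e\in\Pi$ and $z_e\in F(\pi_e)$, and let $D_e=\pi_e\cup\{z_e\}$. For $\theta\in\{0,1\}^{\mathcal E}$ and $v\in V$, let
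\[
\varphi_\theta(v)=\bigl(v,(\theta_e)_{e\,:\,v\notin D_e}\bigr),\qquad
y_\theta(v)=\sum_{e\,:\,z_e=v}\theta_e\pmod2 .
\]
Thus the point $\varphi_\theta(v)$ displays all the bits of $\theta$ except those for which $v\in D_e$. Let
\[
B_\theta=\varphi_\theta(V),\qquad C_\theta=\{\varphi_\theta(v):y_\theta(v)=1\}.
\]
Let $\cX$ be the union of the sets $B_\theta$ over all $j$ and $\theta$. Let $\mathcal B_0$ be the class of all the sets $B_\theta$, and $\cC$ the class of all the sets $C_\theta$. These three sets are countable.

\begin{fact}\label{F2}
$\VC(\mathcal B_0)\le4$ and $\VC(\cC)\le4$.
\end{fact}

\begin{proof}
Suppose that a set with five points is shattered by one of the two classes. It is contained in a member of this class, $B_\theta$ or $C_\theta$. It can therefore be written $\varphi_\theta(T)$ with $T\subset V$, and in the second case $y_\theta=1$ on $T$. We identify traces with subsets of $T$.

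The parameter $\theta$ gives the trace $T$, and the other graphs give the empty trace. Let $\theta'\ne\theta$ be another parameter for the same graph, and let $w=\{e:\theta_e\ne\theta'_e\}$. We have
\[
\varphi_\theta(v)\in B_{\theta'}\iff\varphi_\theta(v)=\varphi_{\theta'}(v)\iff v\in I:=\bigcap_{e\in w}D_e .
\]
Fix $(\pi_0,z_0)\in w$ and distinguish two cases.

\emph{Case 1: $z_e\in\pi_0$ for some $e\in w$.} A vertex of $\pi_e\cap\pi_0$ would be at distance less than $j$ from $z_e$, so this intersection is empty. Hence $I\subset\{z_e,z_0\}$, and the trace has at most two points.

\emph{Case 2: $z_e\notin\pi_0$ for all $e\in w$.} Then $I\cap\pi_0=J:=\bigcap_{e\in w}\pi_e$, and $y_{\theta'}=y_\theta$ on $\pi_0$. For both classes, the trace $T'$ given by $\theta'$ satisfies
\begin{equation}\label{trace}
T\cap J\subset T'\subset J\cup\{z_0\},\qquad J\subset\pi_0 .
\end{equation}

Every trace with four points comes from Case 2, so it has three points in a member of $\Pi$. Thus $T$ contains three vertices $a,b,c$ as in Fact~\ref{F1}(a). The set $T'=T\setminus\{b\}$ is also a trace with four points, so it satisfies (\ref{trace}) for some $J,\pi_0,z_0$.

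If $a$ and $c$ are both in $J$, then $b\in J$ by Fact~\ref{F1}(a), so $b\in T'$, which is false. Otherwise one of them is $z_0$ and the other is in $\pi_0$. This is also impossible, because their distance is less than $j$ and $z_0\in F(\pi_0)$.
\end{proof}

\paragraph{Proof of Theorem \ref{T1}.} Take $j\ge\max(4,n,2/\lambda)$. For a given $\theta$, let $X_i=\varphi_\theta(W_i)$ and $Y_i=y_\theta(W_i)=\one_{C_\theta}(X_i)$. Since $\varphi_\theta$ is injective, $(X_i)$ satisfies [MC$(\lambda)$]. A new independent pair has the law of $(\varphi_\theta(Z),y_\theta(Z))$, where $Z$ is uniform on $V$.

Now draw $\theta$ uniformly, independently of the walk and of $Z$, and let $\pi=\{W_1,\dots,W_j\}$. By Fact~\ref{F1}, the event $\{\pi\in\Pi,\ Z\in F(\pi)\}$ has probability at least $(1-1/j)^2$. On this event, $e=(\pi,Z)$ belongs to $\mathcal E$. Changing the single bit $\theta_e$ has the following effects:
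\begin{itemize}
\item the points $X_1,\dots,X_n$ and $\varphi_\theta(Z)$ are unchanged, because $W_1,\dots,W_n$ and $Z$ are in $D_e$;
\item the labels $Y_1,\dots,Y_n$ are unchanged, because $z_e=Z\notin\pi$;
\item the label $y_\theta(Z)$ is changed.
\end{itemize}
Condition on the walk, on $Z$, on the randomization of the rule and on all the other bits. The prediction at $\varphi_\theta(Z)$ is then fixed, and it is wrong with probability $1/2$.

The average of $\E R(\widehat C)$ over $\theta$ is therefore at least $(1-1/j)^2/2$, and some $\theta$ attains this value. Letting $j\to\infty$ and using Fact~\ref{F2} proves the theorem. \qed

\paragraph{Proof of Theorem \ref{T2}.} Associate with the points of $\cX$ disjoint intervals of $\mathbb R$, called cells. A point built from $G_j$ receives a cell of length $1/|V_j|$. Let $\widetilde B_\theta$ be the union of the cells of the points of $B_\theta$, and let $\mathcal B$ be the class of these sets. Each of them has measure $1$. A shattered set has at most one point in each cell, so $\VC(\mathcal B)\le4$ by Fact~\ref{F2}.

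Take $j\ge\max(4,n,2/\lambda)$. Place $X_i$ uniformly in the cell of $\varphi_\theta(W_i)$, using independent uniform variables $U_i$. The sequence $(X_i)$ is a Markov chain with marginal density $s_\theta=\one_{\widetilde B_\theta}$. Its transition operator averages over the cells and then applies that of the walk. Hence it satisfies [MC$(\lambda)$].

Draw $\theta$ uniformly and independently, and work on the event where $\pi=\{W_1,\dots,W_j\}\in\Pi$. Condition on the walk, on the $U_i$, on any randomization of $\widehat s$, and on all the bits other than $\theta_{(\pi,z)}$, $z\in F(\pi)$. The remaining bits are still independent and uniform. The sample displays none of them, so $\widehat s$ is fixed. Let $\bar s$ be the conditional expectation of $s_\theta$. Since $s_\theta$ takes values in $\{0,1\}$, the conditional risk is at least $\int\bar s(1-\bar s)$.

If $v\notin\pi$, the point $\varphi_\theta(v)$ displays all the remaining bits except at most one. There are at least $j$ of these bits. Hence $\bar s\le2^{1-j}\le1/j$ on the cells attached to the vertices $v\notin\pi$. The integral of $\bar s$ over these cells is $1-j/|V|\ge1-1/j$. With Fact~\ref{F1}(b), the average risk is at least $(1-1/j)^3$. We let $j\to\infty$. \qed

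\subsection{Proof of Theorem \ref{T3}}

Let $\cC=\bigcup_j\Pi_j$. A shattered set is contained in a member of $\cC$, so Fact~\ref{F1}(a) gives $\VC(\cC)\le2$.

For (i), let $X_i=W_i$ be the walk on $G_j$, with $j\ge\max(4,n,2/\lambda)$. If $\pi=\{W_1,\dots,W_j\}\in\Pi_j$, then $P_n(\pi)=1$ and $P(\pi)\le1/j$. Thus $\E\Delta_n(\cC)\ge(1-1/j)^2$, which tends to $1$ with $j$.

For (ii), choose integers $j_1<j_2<\cdots$ with $j_1\ge\max(4,2/\lambda)$, such that $\varepsilon_n\le2^{-l-1}$ for all $l\ge2$ and $n>j_{l-1}$. Let $(W_i^l)$ be independent stationary walks on the graphs $G_{j_l}$. Let $(K_i)$ be i.i.d., independent of the walks, with $\PP(K_i=l)=2^{-l}$. The sequence $X_i=W_i^{K_i}$ is stationary, and $\rho(k)\le\lambda^k$ by (\ref{CF}).

Let $j_{l-1}<n\le j_l$ and $\pi=\{W_1^l,\dots,W_{j_l}^l\}$. We have $P(\pi)\le2^{-l}/j_l$, and $X_i\in\pi$ whenever $i\le n$ and $K_i=l$. Since the $K_i$ are independent of $\pi$,
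\[
\E\Delta_n(\cC)\ge\PP(\pi\in\Pi_{j_l})\,2^{-l}(1-1/j_l)\ge2^{-l}(3/4)^2\ge\varepsilon_n .\qquad\square
\]

\subsection{Proof of Theorem \ref{T4}}

The theorem follows from the next lemma. In this subsection, $\kappa,\kappa_0,\kappa_1$ denote absolute constants.

\begin{lemma}\label{L1}
Let $Z_1,\dots,Z_N$, $N\ge2$, have common law $P$. Assume that $\alpha(\sigma(Z_1,\dots,Z_t),\sigma(Z_{t+1},\dots,Z_N))\le\alpha$ for all $t<N$. If $\cC$ is countable and $\Ld(\cC)\le L$ with $L\ge1$, then, for all $x>0$,
\[
\PP\Biggl(\sup_{C\in\cC}\Bigl|\frac1N\sum_{i=1}^N\one_C(Z_i)-P(C)\Bigr|>\kappa\sqrt{\frac{2^L(L\ln N+x)}N}\Biggr)\le e^{-x}+N^{\kappa L}\alpha .
\]
\end{lemma}

Indeed, split $\{1,\dots,n\}$ into the $g$ residue classes modulo $g$. Each has $N$ or $N+1$ elements, and Lemma~\ref{L1} applies to it with $\alpha=\alpha(g)$. The deviation on each class is at most $1$, so the expectation of its excess over the threshold is bounded by the same probability. Since $P_n$ is a convex combination of the $g$ empirical measures, (\ref{main}) follows by convexity, after increasing $\kappa$.

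It remains to prove the lemma. We may assume that $2^L\le N$, since otherwise the threshold exceeds $1$ for $\kappa\ge2$. By monotone convergence we may assume that $\cC$ is finite. We then replace $\cX$ by the finite set of atoms generated by $\cC$, and we order this set.

The idea is as follows. If a set $C$ deviates on many successive intervals of time, then the past and the future of some instant both single out one and the same set $H$, each within a short list. Strong mixing makes this unlikely.

\paragraph{Predictors and nets.} For a nonempty $\cV\subset\cC$, the predictor of Littlestone (1988) is
\[
H(\cV)=\{z:\Ld(\cV_z^1)>\Ld(\cV_z^0)\}.
\]
Given $C\in\cV$, we say that $H(\cV)$ is \emph{wrong} at $z$ if $z\in C\triangle H(\cV)$. To \emph{restrict} $\cV$ at $z$ is to keep the members that agree with $C$ at $z$. The second part of the next fact is the counting argument of Ben-David, P\'al and Shalev-Shwartz (2009).

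\begin{fact}\label{F3}
\textup{(a)} If $H(\cV)$ is wrong at $z$, restricting $\cV$ at $z$ lowers its Littlestone dimension by at least $1$.

\textup{(b)} A deterministic procedure that asks at most $T$ questions ``is $z$ in $C$?'' receives at most $(T+1)^L$ different sequences of answers as $C$ ranges over $\cC$.
\end{fact}

\begin{proof}
(a) The class that is kept has dimension $\Ld(\cV_z^0)\wedge\Ld(\cV_z^1)$, which is less than $\Ld(\cV)$ by definition.

(b) Start from $\cV=\cC$, predict each answer with $H(\cV)$, and restrict $\cV$ after each mistake. By (a) there are at most $L$ mistakes. Their positions determine all the answers, and $\sum_{i\le L}\binom Ti\le(T+1)^L$.
\end{proof}

We also use the net theorem of Haussler and Welzl (1987). For $d\ge1$, $\varepsilon\le1/2$ and a class of VC dimension at most $d$, there is a set of $O((d/\varepsilon)\ln(d/\varepsilon))$ points that meets every member of probability larger than $\varepsilon$. For $H\subset\cX$, the class $\{H\triangle C:C\in\cC\}$ has VC dimension at most $L\le N$. We can thus fix a set $\mathcal N(H)$, with at most $\kappa_0N^3$ points, such that, for all $C\in\cC$,
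\begin{equation}\label{net}
(H\triangle C)\cap\mathcal N(H)=\varnothing\ \Longrightarrow\ P(H\triangle C)\le1/N .
\end{equation}

\paragraph{The tournament.} Let $u>2$ be a number to be chosen later. Let $C\in\cC$ and $r\in\{0,1/N,\dots,1\}$. Call an interval $I\subset\{1,\dots,N\}$ \emph{heavy} if
\[
\Bigl|\sum_{i\in I}(\one_C(Z_i)-r)\Bigr|>u\sqrt{|I|}.
\]
For a starting time $t$ and a height $h\ge0$, we define a procedure $\operatorname{Run}(t,h)$, which has access to $C$ only through questions. It either aborts, or returns an end time $t'\ge t$ and a class $\cV$ with $C\in\cV\subset\cC$.
\begin{enumerate}
\item If $h=0$, ask whether $Z_t,Z_{t+1},\dots$ are in $C$, until the first $t'$ such that $[t,t']$ is heavy. Abort if the data are exhausted first. Otherwise set $\cV=\cC$ and go to step 3.
\item If $h\ge1$, compute $(t_1,\cV_1)=\operatorname{Run}(t,h-1)$, and then $(t',\cV_2)=\operatorname{Run}(t_1+1,h-1)$. Abort if one of these calls aborts. If $H(\cV_1)=H(\cV_2)$, declare a \emph{collision at $t_1$} and abort. Otherwise ask about the first point $z$ of $H(\cV_1)\triangle H(\cV_2)$. Exactly one of the two predictors is wrong at $z$. Let $\cV$ be the corresponding class, restricted at $z$, and go to step 3.
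\item Ask about all the points of $\{Z_t,\dots,Z_{t'}\}\cup\mathcal N(H(\cV))$. If $H(\cV)$ is wrong at one of them, restrict $\cV$ at the first such point and repeat this step. Otherwise return $(t',\cV)$.
\end{enumerate}

By Fact~\ref{F3}(a), step 3 is performed at most $L+1$ times in each call. By the same fact and induction on $h$, a class returned at height $h$ satisfies $\Ld(\cV)\le L-h$. Since this class contains $C$, it is not empty. Therefore
\begin{equation}\label{abort}
\operatorname{Run}(1,L+1)\text{ always aborts.}
\end{equation}

\paragraph{The lists.} Consider all the runs that do not abort, for all starting times, all heights $h\le L$, and all pairs $(C,r)$ with $|P(C)-r|\le1/N$. For $1\le t<N$, let $\cL_t^-$ be the set of the predictors $H(\cV)$ returned by the runs that end at $t$. Let $\cL_t^+$ be the set of those returned by the runs that start at $t+1$.

A run that returns has examined only the observations between its starting time and its end time. Hence $\cL_t^-$ is a function of $Z_1,\dots,Z_t$, and $\cL_t^+$ is a function of $Z_{t+1},\dots,Z_N$.

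A run of height $h\le L$ involves at most $2^{L+1}\le2N$ calls. Each call asks at most $N+(L+1)(N+\kappa_0N^3)$ questions of its own. The total is $T=O(N^5)$. Apply Fact~\ref{F3}(b) for each value of $r$, each starting time and each height. This gives, for all values of the data,
\begin{equation}\label{size}
|\cL_t^-|\vee|\cL_t^+|\le(N+1)N(L+1)(T+1)^L\le K:=N^{\kappa_1L}.
\end{equation}

\begin{fact}\label{F4}
For every fixed $H\subset\cX$ and every $t$,
\[
\PP(H\in\cL_t^+)\le b:=2N^2e^{-2(u-2)^2}+2N\alpha .
\]
\end{fact}

\begin{proof}
Suppose that $H$ is returned by a run with parameters $(C,r)$. By step 3, $H$ agrees with $C$ on the observations of this run, whose time span contains a heavy interval $I$. By step 3 and (\ref{net}), $|P(H)-r|\le2/N$. With $\xi_i=\one_H(Z_i)$, it follows that
\begin{equation}\label{dev}
\Bigl|\sum_{i\in I}(\xi_i-P(H))\Bigr|>u\sqrt{|I|}-2\ge(u-2)\sqrt{|I|}.
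\end{equation}
If the $\xi_i$ were independent, Hoeffding's inequality would bound the probability that (\ref{dev}) holds for some interval by $2N^2e^{-2(u-2)^2}$. The total variation distance between the law of $(\xi_1,\dots,\xi_N)$ and the product of its marginals is at most
\[
\sum_{i<N}\E\bigl|\PP(\xi_{i+1}=1\mid\xi_1,\dots,\xi_i)-P(H)\bigr|\le2N\alpha .\qedhere
\]
\end{proof}

\begin{fact}\label{F5}
For every $t$, $\PP(\cL_t^-\cap\cL_t^+\ne\varnothing)\le Kb+4K^2\alpha$.
\end{fact}

\begin{proof}
Let $U_H=\one\{H\in\cL_t^-\}$ and $V_H=\one\{H\in\cL_t^+\}$. The probability is at most
\[
\E\sum_HU_HV_H=\sum_H\E U_H\,\E V_H+\sum_H\Cov(U_H,V_H).
\]
The first sum is at most $Kb$, by (\ref{size}) and Fact~\ref{F4}. The second one is the average, over all choices of signs $(\epsilon_H)$, of $\Cov(\sum_H\epsilon_HU_H,\sum_H\epsilon_HV_H)$. Both variables in this covariance are bounded by $K$, so (\ref{cov}) bounds it by $4K^2\alpha$.
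\end{proof}

\paragraph{Conclusion of the proof.} Take $u=2+\sqrt{x+\ln(2N^3K)}$, which is $O(\sqrt{L\ln N+x})$. Let $\Omega$ be the event on which $\cL_t^-\cap\cL_t^+=\varnothing$ for all $t<N$. By Fact~\ref{F5},
\[
\PP(\Omega^c)\le e^{-x}+(2N^2K+4NK^2)\alpha\le e^{-x}+N^{\kappa L}\alpha .
\]

Work on $\Omega$. Let $C\in\cC$ and choose $r$ with $|P(C)-r|\le1/N$. A collision at $t_1$ during $\operatorname{Run}(1,L+1)$ would give an element of $\cL_{t_1}^-\cap\cL_{t_1}^+$. So, by (\ref{abort}), this run aborts because the data are exhausted.

Its calls of height $0$ therefore partition $\{1,\dots,N\}$ into at most $2^{L+1}$ intervals. Each of them is either not heavy, or the shortest heavy interval with its starting point. In both cases $|\sum_{i\in I}(\one_C(Z_i)-r)|\le u\sqrt{|I|}+1$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\frac1N\sum_{i=1}^N\one_C(Z_i)-P(C)\Bigr|\le u\sqrt{\frac{2^{L+1}}N}+\frac{2^{L+1}+1}N .
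\]
Since $2^L\le N$, this proves Lemma~\ref{L1}. \qed

\subsection{Proof of Corollary \ref{C1}}

It suffices to consider large $n$, since $\kappa'$ can be increased. A question about the set $\{(z,y):y\ne\one_C(z)\}$ is equivalent to a question about $C$. So the class of these sets, for $C\in\cC_m$, has Littlestone dimension at most $L_m$. Let $\Delta_m=\sup_{C\in\cC_m}|R_n(C)-R(C)|$.

If $2^{L_m}>n$, then $\Delta_m\le1\le\pen(m)$. Otherwise, apply Theorem~\ref{T4} with $g=\lceil(\ln n)^3\rceil$ and $x=(d+1)\ln n$. The threshold in (\ref{main}) is $O((\ln n)^{5/2}\sqrt{2^{L_m}/n})$, so it is at most $\pen(m)$ for large $n$. Hence
\[
\sum_{m\in\mathcal M_n}\E(\Delta_m-\pen(m))_+\le c\,n^d\bigl(n^{-d-1}+An^{\kappa\log_2n}\lambda^{(\ln n)^3}\bigr)\le\frac{\kappa'}n .
\]
For all $m$ and all $C\in\cC_m$, the definition of $\widehat m$ gives
\[
R(\widehat C_{\widehat m})\le R_n(C)+\pen(m)+\sum_{m'\in\mathcal M_n}(\Delta_{m'}-\pen(m'))_+ .
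\]
We take expectations and minimize over $m$ and $C$. \qed

\subsection{Proof of Theorem \ref{T5}}

\paragraph{A random tree.} Let $q$ be a prime, and let $\cX$ be the set of one-dimensional subspaces of $\mathbb F_q^{L+1}$, with its uniform law $P$. For a hyperplane $A$, let $C_A$ be the set of elements of $\cX$ contained in $A$. We have $P(C_A)\le1/q$.

The class of the sets $C_A$ has Littlestone dimension at most $L$. Indeed, predicting with the span of the points known to be in $C_A$ makes at most $L$ mistakes. On a class of larger dimension, some sequence of answers would contradict $L+1$ successive predictions.

Build a binary tree whose root is a uniform hyperplane. The two children of a node of dimension $k\ge2$ are independent and uniform among its subspaces of dimension $k-1$. Let $\zeta_1,\dots,\zeta_n$ be the $n=2^{L-1}$ leaves, from left to right. Each leaf has law $P$, and all of them lie in the root.

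\begin{fact}\label{F6}
For $1\le t<n$, $\rho(\sigma(\zeta_1,\dots,\zeta_t),\sigma(\zeta_{t+1},\dots,\zeta_n))\le L^2/\sqrt q$.
\end{fact}

\begin{proof}
Let $A_r$, of dimension $r$, be the lowest common ancestor of $\zeta_t$ and $\zeta_{t+1}$. Let $A_{r-1}$ be its left child, and let $A_{r+1},\dots,A_L$ be its ancestors. The subspaces $A_{r-1}\subset\dots\subset A_L$ are distributed as the members of a uniform flag.

For $r\le k\le L$, the child of $A_k$ other than $A_{k-1}$ has all its leaves on one side of the cut between $t$ and $t+1$. Let $J^+$ be the set of $k$ for which this side is the right one, and let $J^-=\{r-1,\dots,L\}\setminus J^+$.

Given the flag, the subtrees hanging from it are independent, and the law of each depends only on the subspace from which it hangs. Hence $(\zeta_1,\dots,\zeta_t)$ is a function of $(A_k)_{k\in J^-}$ and of a variable $U^-$. Likewise $(\zeta_{t+1},\dots,\zeta_n)$ is a function of $(A_k)_{k\in J^+}$ and of a variable $U^+$. Here $U^-$, $U^+$ and the flag are independent. We conclude with (\ref{CF}) and the lemma of the Appendix.
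\end{proof}

Let $(\zeta^{(t)})_{t\in\mathbb Z}$ be independent copies of $(\zeta_1,\dots,\zeta_n)$. Choose $q$ so large that $n/q\le\eta$ and $L^2/\sqrt q\le\min_{k<n}a_k$.

\paragraph{Proof of (i).} Let $X_{tn+i}=\zeta^{(t)}_i$ for $1\le i\le n$. By Fact~\ref{F6} and (\ref{CF}), $\rho(k)\le L^2/\sqrt q$ for all $k$, and $\rho(k)=0$ for $k\ge n$. If $A$ is the root of the tree $\zeta^{(0)}$, then $P_n(C_A)=1$ and $P(C_A)\le\eta$.

\paragraph{Proof of (ii).} Let
\[
X_i=\bigl(\zeta_1^{(i-1)},\zeta_2^{(i-2)},\dots,\zeta_n^{(i-n)}\bigr)\in\cX^n .
\]
This sequence is stationary. The leaves of the tree $\zeta^{(t)}$ appear in order at the times $t+1,\dots,t+n$. So Fact~\ref{F6} and (\ref{CF}) give the same bounds on $\rho(k)$ as in (i).

Let $C'_A$ be the set of vectors having at least one coordinate in $C_A$. Its probability is at most $n/q\le\eta$. When $A$ is the root of $\zeta^{(0)}$, it contains $X_1,\dots,X_n$.

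Let $D\ge1$ be the Littlestone dimension of the class of the sets $C'_A$. A question about $C'_A$ is answered by $n$ questions about $C_A$. By Fact~\ref{F3}(b), $2^D\le(nD+1)^L\le(2^LD)^L$. Thus $D\le L^2+L\log_2D\le L^2+\frac32L\sqrt D$, which gives $D\le4L^2$. \qed

\section*{Appendix}

We bound the correlation between two parts of a random flag. Bounds of this kind are known for high-dimensional expanders [Dikstein and Dinur (2019)], and we include a short proof. We write $\rho(U;V)$ for $\rho(\sigma(U),\sigma(V))$.

\medskip
\noindent\textbf{Lemma.} \textit{Let $A_1\subset\dots\subset A_{m-1}$, with $\dim A_i=i$, be a uniform complete flag of $\mathbb F_q^m$. If $J^-$ and $J^+$ are disjoint sets of indices, then}
\[
\rho\bigl((A_i)_{i\in J^-};(A_k)_{k\in J^+}\bigr)\le|J^-||J^+|/\sqrt q .
\]

\begin{proof}
Write $[i]=(q^i-1)/(q-1)$. The number $\rho(A_i;A_{i+1})^2$ is the second largest eigenvalue of the chain that moves from an $i$-space to a uniform $(i+1)$-space containing it, and back to a uniform $i$-subspace. Its transition matrix is
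\[
\frac{M+[m-i]\,\mathrm{Id}}{[m-i][i+1]},
\]
where $M$ is the adjacency matrix of the Grassmann graph of $i$-spaces. The second largest eigenvalue of $M$ is $q^2[i-1][m-i-1]-1$ [Brouwer, Cohen and Neumaier (1989), Theorem 9.3.3]. Therefore
\[
\rho(A_i;A_{i+1})^2=\frac{q[i][m-i-1]}{[i+1][m-i]}\le\frac1q .
\]
The flag is a Markov chain in its index, so $\rho(A_i;A_k)\le q^{-1/2}$ for all $i\ne k$.

The same bound holds conditionally on any other members of the flag. Indeed, $A_i$ and $A_k$ are then either independent, or two members of a uniform flag in a quotient space.

Finally, for variables with finitely many values,
\[
\rho(U;(V,V'))\le\rho(U;V)+\max_v\rho(U;V'\mid V=v).
\]
This follows from the identity $\Cov(f,h)=\Cov(f,\E(h\mid V))+\E\Cov(f,h\mid V)$, for $f=f(U)$ and $h=h(V,V')$, and from the Cauchy--Schwarz inequality. Applying it repeatedly on both sides gives $|J^-||J^+|$ terms, each of which is at most $q^{-1/2}$.
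\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Adams, T. M. and Nobel, A. B. (2010). Uniform convergence of Vapnik--Chervonenkis classes under ergodic sampling. \textit{Ann. Probab.} \textbf{38} 1345--1367.

Ammous, S., Dedecker, J. and Duval, C. (2023). Adaptive directional estimator of the density in $\mathbb R^d$ for independent and mixing sequences. arXiv:2305.13572.

Baraud, Y., Comte, F. and Viennet, G. (2001). Adaptive estimation in autoregression or $\beta$-mixing regression via model selection. \textit{Ann. Statist.} \textbf{29} 839--875.

Barron, A., Birg\'e, L. and Massart, P. (1999). Risk bounds for model selection via penalization. \textit{Probab. Theory Related Fields} \textbf{113} 301--413.

Ben-David, S., P\'al, D. and Shalev-Shwartz, S. (2009). Agnostic online learning. In \textit{Proc. 22nd Conference on Learning Theory}.

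Berbee, H. C. P. (1979). \textit{Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum, Amsterdam.

Blumer, A., Ehrenfeucht, A., Haussler, D. and Warmuth, M. K. (1989). Learnability and the Vapnik--Chervonenkis dimension. \textit{J. ACM} \textbf{36} 929--965.

Bradley, R. C. (2007). \textit{Introduction to Strong Mixing Conditions}, Vol. 1. Kendrick Press, Heber City.

Brouwer, A. E., Cohen, A. M. and Neumaier, A. (1989). \textit{Distance-Regular Graphs}. Springer, Berlin.

Bun, M., Livni, R. and Moran, S. (2020). An equivalence between private classification and online prediction. In \textit{Proc. 61st IEEE Symposium on Foundations of Computer Science}.

Comte, F. and Merlev\`ede, F. (2002). Adaptive estimation of the stationary density of discrete and continuous time mixing processes. \textit{ESAIM Probab. Stat.} \textbf{6} 211--238.

Deb, N. and Mukherjee, D. (2024). Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978.

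Devroye, L. and Lugosi, G. (2001). \textit{Combinatorial Methods in Density Estimation}. Springer, New York.

Dikstein, Y. and Dinur, I. (2019). Agreement testing theorems on layered set systems. In \textit{Proc. 60th IEEE Symposium on Foundations of Computer Science}.

Gillman, D. (1998). A Chernoff bound for random walks on expander graphs. \textit{SIAM J. Comput.} \textbf{27} 1203--1220.

Haussler, D. and Welzl, E. (1987). $\varepsilon$-nets and simplex range queries. \textit{Discrete Comput. Geom.} \textbf{2} 127--151.

Karandikar, R. L. and Vidyasagar, M. (2002). Rates of uniform convergence of empirical means with mixing processes. \textit{Statist. Probab. Lett.} \textbf{58} 297--307.

Lerasle, M. (2011). Optimal model selection for density estimation of stationary data under various mixing conditions. \textit{Ann. Statist.} \textbf{39} 1852--1877.

Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \textit{Machine Learning} \textbf{2} 285--318.

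Lovas, A. and Tukora, M. (2026). Robust nonparametric methods for $\alpha$-mixing sequences via median-of-means. arXiv:2610.15974.

Lubotzky, A., Phillips, R. and Sarnak, P. (1988). Ramanujan graphs. \textit{Combinatorica} \textbf{8} 261--277.

Massart, P. and N\'ed\'elec, \'E. (2006). Risk bounds for statistical learning. \textit{Ann. Statist.} \textbf{34} 2326--2366.

Meir, R. (2000). Nonparametric time series prediction through adaptive model selection. \textit{Machine Learning} \textbf{39} 5--34.

Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \textit{High Dimensional Probability V} 273--292. IMS, Beachwood.

Modha, D. S. and Masry, E. (1996). Minimum complexity regression estimation with weakly dependent observations. \textit{IEEE Trans. Inform. Theory} \textbf{42} 2133--2145.

Rakhlin, A., Sridharan, K. and Tewari, A. (2015). Sequential complexities and uniform martingale laws of large numbers. \textit{Probab. Theory Related Fields} \textbf{161} 111--153.

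Rio, E. (2017). \textit{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, Berlin.

Rosenblatt, M. (1956). A central limit theorem and a strong mixing condition. \textit{Proc. Natl. Acad. Sci. USA} \textbf{42} 43--47.

Steinwart, I. and Christmann, A. (2009). Fast learning from non-i.i.d. observations. In \textit{Advances in Neural Information Processing Systems} \textbf{22} 1768--1776.

Vapnik, V. N. and Chervonenkis, A. Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. \textit{Theory Probab. Appl.} \textbf{16} 264--280.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \textit{Ann. Probab.} \textbf{22} 94--116.
\par}

\end{document}
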